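# Exact asymptotics of entropy numbers for embeddings of block-radial and other invariant functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G\subset O(d)$ be a compact group whose nonzero orbits are infinite. We consider compact embeddings between the $G$-invariant subspaces of Besov, Triebel–Lizorkin and Sobolev spaces on $\mathbb R^d$, with their usual rotation invariant quasi-norms. We prove that the entropy numbers, divided by a product of powers of $k$ and $\ln k$, converge to a positive limit. The limit is given by a rate-distortion formula on the slices of certain orbit types. For block-radial functions this turns the two-sided estimate of Dota and Skrzypczak into an asymptotic formula, valid for $0<p_1<p_2\le\infty$.

## 1 Introduction

Entropy numbers measure the compactness of an embedding, and they control the eigenvalues of operators that factor through it, cf. [ET]. Sobolev embeddings on $\mathbb R^d$ are not compact, but they may become compact on functions with symmetries. This was observed by Strauss [St] for radial functions and by Lions [Li] for block-radial ones. Skrzypczak [Sk] characterized the groups for which it happens. The order of the entropy numbers was found by Kühn, Leopold, Sickel and Skrzypczak [KLSS] in the radial case and by Dota and Skrzypczak [DS1] in the block-radial case. Approximation numbers and nuclearity were later treated in [DS2].

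We recall the result of [DS1]. Let $G=SO(\gamma_1)\times\dots\times SO(\gamma_m)$, where $2\le\gamma_1\le\dots\le\gamma_m$ and $\sum\gamma_i=d$. Let $n$ be the number of blocks of dimension $\gamma_1$, and let $R_GA$ be the $G$-invariant subspace of a space $A$. Put
$$\theta=\frac1{p_1}-\frac1{p_2},\qquad \delta=s_1-s_2-d\theta .$$
If $1<p_1<p_2\le\infty$ and $\delta>0$, then by [DS1, Theorem 2]
$$e_k\big(\mathrm{id}:R_GB^{s_1}_{p_1,q_1}\to R_GB^{s_2}_{p_2,q_2}\big)\sim\big(k^{-\gamma_1}(\ln k)^{(n-1)(\gamma_1-1)}\big)^{\theta}.\tag{1.1}$$
The same holds for the spaces $H^s_p$.

This leaves open whether the quotient of the two sides converges. Exact constants are known for ellipsoids and Sobolev balls in Hilbert spaces, cf. Donoho [Do] and Allard and Bölcskei [AB1]. The leading constants for ellipsoids in $\ell_q$ are studied in [AB2]. Chen, Lian, Wu and Xue [CLWX] recently found the limit for the identity of $\ell_p^n$ in terms of the rate-distortion function. These results do not apply here. Compactness forces $p_1<p_2$, and the trace and wavelet isomorphisms used in [DS1] do not preserve constants.

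We prove that the quotient converges, and that this is true for every compact group whose nonzero orbits are infinite. Let $A_1,A_2$ be Besov, Triebel–Lizorkin or Sobolev spaces with $0<p_1<p_2\le\infty$ and $\delta>0$. Then
$$\lim_{k\to\infty}\frac{e_k(\mathrm{id}:R_GA_1\to R_GA_2)}{\big(k^{-1-1/a}(a^{-1}\ln k)^{b/a}\big)^{\theta}}=\mathfrak D\in(0,\infty),\tag{1.2}$$
cf. Theorem 1. Here $a$ is the maximum of $\dim(S/G)/\dim(Gy)$ over the orbit type strata $S\ni y\neq0$. The integer $b\ge0$ comes from the volume asymptotics (2.2). The constant $\mathfrak D$ is the limit of the variational problems (4.1). The block-radial case is made explicit in Corollary 1.

Most of the relevant part of $\mathbb R^d/G$ can be tiled by almost flat cells (Section 2). The embedding can be localized to these cells with almost no loss in the quasi-norms (Section 3). The resulting problem is one of lossy coding (Section 4).

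Several ideas are borrowed. The rough upper estimates use diagonal operators and operator ideals as in [KLSS, DS1]. Discarding asymptotically negligible operators follows Birman and Solomyak [BS]. The link with least favourable sources is that of [Do, CLWX], and we use it through the method of types [CK].

### Notation

We write $x\sim y$ if $x/y$ stays between two positive constants, and $x\simeq y$ if $x/y\to1$. For $p=\infty$, weighted sums, integrals and expectations of $p$-th powers are read as suprema without weights. The entropy number $e_k(T)$ is the infimum of the $\varepsilon$ such that $2^{k-1}$ balls of radius $\varepsilon$ cover the image of the unit ball. Non-integer indices are rounded up.

An exact constant depends on the quasi-norms, so we fix them. Let $\varphi_0\in C_0^\infty$ be radial, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge3/2$. Let $\Delta_j$ be the Fourier multiplier with symbol $\varphi_0$ if $j=0$, and $\varphi_0(2^{-j}\cdot)-\varphi_0(2^{1-j}\cdot)$ if $j\ge1$. A space $A$ is one of the following, and $\|f|A\|$ is the indicated mixed quasi-norm of $(K_jf)_{j\ge0}$. Operators $K_j$ that are not listed are zero.

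- $B^s_{p,q}$, $0<p,q\le\infty$: $K_j=2^{js}\Delta_j$, in $\ell_q(L_p)$.
- $F^s_{p,q}$, $0<p<\infty$, $0<q\le\infty$: the same $K_j$, in $L_p(\ell_q)$.
- $H^s_p$, $1\le p\le\infty$: $K_0=(1-\Delta)^{s/2}$, in $L_p$. This includes $L_p=H^0_p$.
- $W^s_p$, $1\le p\le\infty$, $s\in\mathbb N$: $K_j=\nabla^j$ for $j\le s$, in $\ell_p(L_p)$, with the Euclidean norm on tensors.

Throughout, $X_i=R_GA_i$ has parameters $s_i,p_i,q_i$, and
$$0<p_1<p_2\le\infty,\qquad\delta>0,\qquad Gx\text{ is infinite for every }x\ne0.\tag{1.3}$$
Statements about $A,s,p$ without an index refer to both spaces. We fix $0<r\le\min(1,p_1,q_1,q_2)$. Then all the quasi-norms are $r$-norms, and $B^s_{p,r}\hookrightarrow A\hookrightarrow B^s_{p,\infty}$. The centres of a covering can be moved into the covered set at the cost of a factor $2^{1/r}$ in the radius. The quoted tools are collected in the appendices.

## 2 Orbits of compact groups

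For the basic facts on compact transformation groups we refer to [Br]. A *stratum* $S$ is the set of all nonzero points whose stabilizer is conjugate to a given group $H_S$. There are finitely many strata, and each is a semialgebraic cone and a manifold. Let $h_S\ge1$ be the dimension of the orbits in $S$.

Let $\mathfrak g$ be the Lie algebra of $G$ and $V_y=(\mathfrak gy)^\perp$. If $G_y=H_S$, then $\mathfrak gy\cong\mathfrak g/\mathfrak h_S$. So the orthogonal representation of $H_S$ on $V_y$ does not depend on $y$, up to isometry. We call it the *slice* and write it as
$$V_S=\mathbb R^{m_S}\oplus W_S,$$
where $\mathbb R^{m_S}$ is the fixed subspace. Then $m_S=\dim S/G\ge1$.

Let $v(y)$ be the $h_S$-dimensional volume of $Gy$, and put $\mu_S=v^{-1}\mathcal H^{m_S+h_S}$ on $S$. Let $\Sigma_x$ be the set of points whose stabilizer properly contains a conjugate of $G_x$. If $G_x\neq G$, this is a closed semialgebraic cone that contains $0$ but not $x$. We put $\rho(x)=\operatorname{dist}(x,\Sigma_x)$. On each stratum $\rho$ is $1$-Lipschitz. The objects $\rho$, $v$, $\mu_S$ are homogeneous of degrees $1$, $h_S$, $m_S$.

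### 2.1 Local structure

Matrices carry the Hilbert–Schmidt norm.

**Lemma 1.** *For every compact group $G\subset O(d)$ there is $C$ such that*
$$\rho(x)\operatorname{dist}(g,G_x)\le C|gx-x|$$
*whenever $g\in G$ and $G_x\ne G$.*

**Proof.** By induction on the dimension and the number of components, we may assume the lemma for all proper closed subgroups. Both sides are homogeneous in $x$ and do not change if a $G$-fixed vector is added to $x$. So let $x$ be a unit vector orthogonal to the fixed vectors. Then $\rho(x)\le1$.

By compactness it suffices to consider $x$ near the orbit of one such vector $z$. After conjugation, $z$ is the point of $Gz$ nearest to $x$. Put $H=G_z\neq G$. The nearest point projection onto $Gz$ is equivariant and Lipschitz near $Gz$. Hence $G_x=H_x$ and $|gz-z|\le C|gx-x|$.

Since $G/H\to Gz$ is a diffeomorphism, there is $h\in H$ with $|g-h|\le C|gx-x|$. Then also $|hx-x|\le C|gx-x|$. If $H_x=H$, we are done. Otherwise $\rho(x)$ is at most the corresponding quantity for the group $H$, because $G_y\supset H_y$ for all $y$. The induction hypothesis gives $\rho(x)\operatorname{dist}(h,G_x)\le C|hx-x|$, and the lemma follows. ∎

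Let $y\in S$ and $H=G_y$. Differentiating Lemma 1 at the identity gives
$$\rho(y)|\xi|\le C|\xi y|,\qquad \xi\in\mathfrak h^\perp\subset\mathfrak g.\tag{2.1}$$
We define $\Psi_y:\mathbb R^d\to\mathbb R^d$ by $\Psi_y(\xi y+n)=e^{\xi}(y+n)$ for $\xi\in\mathfrak h^\perp$ and $n\in V_y$.

**Lemma 2.** *Let $R\ge1$, let $\epsilon=R^2/\rho(y)$ be sufficiently small, and let $n,n'$ range over the ball $B_R$ of $V_y$.*

*(i) The map $\Psi_y(z)-y-z$ and each of its derivatives are $O(\epsilon)$ for $|z|\le6R$.*

*(ii) $G_{y+n}=H_n$, and $\operatorname{dist}(G(y+n),G(y+n'))=(1+O(\epsilon))\operatorname{dist}(Hn,Hn')$.*

*(iii) The $R$-neighbourhood of $Gy$ is $G(y+B_R)$. The integral over it of an invariant $f\ge0$ equals $(1+O(\epsilon))\,v(y)\int_{B_R}f(y+n)\,dn$.*

*(iv) $y+n\in S$ if and only if $n\in\mathbb R^{m_S}$. For these $n$ we have $v(y+n)=(1+O(\epsilon))v(y)$, and on invariant sets $\mu_S$ corresponds to $(1+O(\epsilon))\,dn$.*

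**Proof.** For $z=\xi y+n$ we have
$$\Psi_y(z)-y-z=\sum_{k\ge1}\frac{\xi^kn}{k!}+\sum_{k\ge2}\frac{\xi^{k-1}(\xi y)}{k!}.$$
Here $\xi$ is linear in $z$, and $|\xi|\le C|z|/\rho(y)$ by (2.1). This proves (i).

Suppose that $|g(y+n)-(y+n')|\le2R$. Then $|gy-y|\le4R$, so $\operatorname{dist}(g,H)=O(\epsilon)$ by Lemma 1. Therefore $g=e^\xi h$ with $h\in H$, $\xi\in\mathfrak h^\perp$ and $|\xi|=O(\epsilon)$. Since $e^\xi y-y=(1+O(\epsilon))\xi y$, we have $|\xi y|\le5R$. Now $g(y+n)=\Psi_y(\xi y+hn)$, and (i) gives
$$|g(y+n)-(y+n')|\ge(1-O(\epsilon))\big(|\xi y|^2+|hn-n'|^2\big)^{1/2}.$$
This proves (ii), since the opposite inequality for the distances is trivial.

The same estimate shows that the normal exponential map of $Gy$ is injective on the bundle of balls $B_R$. Its Jacobian at $n$ is that of $\Psi_y$, which gives (iii). The first claim of (iv) follows from (ii). The other two follow by restricting the differential of $\Psi_y$ to $\mathfrak gy$ and to $\mathfrak gy\oplus\mathbb R^{m_S}$. ∎

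We fix $\rho_0\ge2$ so large that Lemma 2 applies with $R=3$, with errors below $1/10$, when $\rho(y)\ge\rho_0$.

### 2.2 Counting orbits

Put
$$N_S(t)=\mu_S\{y\in S:\ \rho(y)\ge1,\ v(y)\le t\}.$$
On $S$, the function $v(y)$ is a constant times the product of the nonzero singular values of $\xi\mapsto\xi y$. So $v$ is semialgebraic. These singular values are at least $c\rho(y)$ by (2.1), and the largest is at least $c|y|$ by (1.3). Hence $v(y)\ge c|y|\ge c$ when $\rho(y)\ge1$, and $N_S(t)$ is finite.

Moreover, $N_S(t)$ is the volume of the region under the graph of $1/v$ over a semialgebraic family of sets. By (B1),
$$N_S(t)\simeq c_S\,t^{a_S}(\ln t)^{b_S},\qquad t\to\infty,\tag{2.2}$$
with $c_S>0$ and $b_S\in\mathbb N_0$. By homogeneity, for fixed $R,u>0$,
$$\mu_S\{\rho\ge R,\ v\le ut\}=R^{m_S}N_S(R^{-h_S}ut)\simeq R^{m_S-a_Sh_S}u^{a_S}N_S(t).\tag{2.3}$$
The left side decreases in $R$, so $a_S\ge m_S/h_S$.

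Let $(a,b)$ be the lexicographic maximum of the pairs $(a_S,b_S)$, and put
$$N=N(t)=t^a(\ln t)^b,\qquad\varepsilon_t=(tN)^{-\theta}.$$
We call $S$ *dominant* if $(a_S,b_S)=(a,b)$ and $m_S=ah_S$. By (2.3),
$$\begin{aligned}&\mu_S\{\rho\ge R,\ v\le ut\}\simeq c_Su^aN\quad\text{for all }R,u>0,&&\text{if $S$ is dominant},\\&\lim_{R\to\infty}\ \limsup_{t\to\infty}\ N^{-1}\mu_S\{\rho\ge R,\ v\le ut\}=0&&\text{otherwise}.\end{aligned}\tag{2.4}$$

Let $\mathcal X\subset\mathbb R^d$ be a maximal set of points whose orbits have mutual distances at least $1$. Let $M(x)$ be the volume of the $1$-neighbourhood of $Gx$. By the doubling property of Lebesgue measure, the $R$-neighbourhood has volume comparable to $M(x)$, and $M(x)\sim M(x')$ for $|x-x'|\le R$. The constants depend on $R$. By Lemma 2, $M(y)\sim v(y)$ if $\rho(y)\ge\rho_0$.

**Lemma 3.** *(i) $\#\{x\in\mathcal X:M(x)\le t\}\sim N(t)$ for large $t$.*

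*(ii) For every $\eta>0$ there is $R$ such that, for large $t$, all but $\eta N$ of these points lie within distance $R$ of a point $y$ of a dominant stratum with $\rho(y)\ge\rho_0$.*

*(iii) Dominant strata exist. Thus $a=\max_Sm_S/h_S$ and $b=\max\{b_S:m_S=ah_S\}$.*

**Proof.** *Step 1.* If $y\in S$ and $\rho(y)\ge\rho_0$, then the $1$- and $2$-neighbourhoods of $Gy$ in $S$ have $\mu_S$-measure $\sim1$. A ball of radius $R+1$ meets at most $C_R$ of the orbits $Gx$, $x\in\mathcal X$. So for invariant $\Omega\subset S\cap\{\rho\ge\rho_0\}$,
$$\#\{x\in\mathcal X:\operatorname{dist}(x,\Omega)\le R\}\le C_R\,\mu_S\{y\in S:\operatorname{dist}(y,\Omega)\le1\}.\tag{2.5}$$
Likewise $\mu_S(\Omega)\le C\#\{x\in\mathcal X:\operatorname{dist}(x,\Omega)\le1\}$. The last inequality and (2.3) give the lower bound in (i).

*Step 2.* Let $\eta'>0$ and $r_0=0$. Given $r_i$, choose $R_i\ge\rho_0$ so large that the following holds for every non-dominant $S$ and all large $t$: at most $\eta'N$ points $x\in\mathcal X$ with $M(x)\le t$ lie within distance $r_i$ of $S\cap\{\rho\ge R_i\}$. This is possible by (2.5) and (2.4), because the relevant points of $S$ satisfy $v\le C(r_i)t$. Put $r_{i+1}=r_i+R_i$.

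Start from $y_0=x$. If $y_i\ne0$ and $\rho(y_i)<R_i$, let $y_{i+1}$ be a nearest point of $\Sigma_{y_i}$. The stabilizers increase strictly up to conjugacy, so the process stops after a number of steps bounded in terms of $G$. It stops at a point $y_i$ with $|x-y_i|\le r_i$, and either $y_i=0$ or $\rho(y_i)\ge R_i$.

Only finitely many $x$ stop at $0$. At most $C(G)\eta'N$ stop in non-dominant strata. This proves (ii). By (2.5) and (2.4), $O(N)$ points stop in dominant strata, which completes (i). Finally, (i) and (ii) imply (iii). ∎

### 2.3 Cells

Let $L$ be a large integer and $D=\sqrt L$. For dominant $S$ put
$$Q_S=(-L/2,L/2)^{m_S}\times\{w\in W_S:|w|<L\},\qquad Q_S(\lambda)=\{n\in Q_S:\operatorname{dist}(n,\partial Q_S)>\lambda\}.$$
A *label* is a pair $\alpha=(S,i)$ with $S$ dominant and $i$ an integer, $-L^2\le i<L^2$. We put
$$\omega_\alpha=e^{i/L},\qquad\nu_\alpha=c_SL^{-m_S}\omega_\alpha^a(e^{a/L}-1).\tag{2.6}$$
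A *cell* is a set $\mathcal C=G(y+\zeta+Q_S)$, where $G_y=H_S$, $\zeta\in L\mathbb Z^{m_S}$, and $V_y$ is identified isometrically and equivariantly with $V_S$. It has the label $\alpha$ if $\omega_\alpha\le v(y)/t<e^{1/L}\omega_\alpha$.

**Lemma 4.** *Fix $L$. For large $t$ there are numbers $\Lambda=\Lambda(t)\to\infty$ and a finite family of pairwise disjoint labelled cells with the following properties.*

*(i) Every cell has $\rho(y)\ge\Lambda^3$ and $|\zeta|\le2\Lambda$.*

*(ii) The number of cells with label $\alpha$ is $\simeq\nu_\alpha N$.*

*(iii) For dominant $S$, the cells cover $\{y\in S:\rho\ge1,\ e^{-L}t\le v<e^Lt\}$ up to $\mu_S$-measure $o(N)$.*

**Proof.** By (2.4) we can let $\Lambda\to\infty$ so slowly that, for every dominant $S$, the set
$$\Omega=\{y\in S:\rho\ge\Lambda^3,\ e^{-L}t\le v<e^Lt\}$$
differs from the set in (iii) by measure $o(N)$. On $\Omega$, Lemma 2 holds with $R=10\Lambda$ and errors $o(1)$.

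Choose a maximal $\Lambda$-separated family of orbits $Gy_i\subset\Omega$, with $G_{y_i}=H_S$. Let $O_i$ be the open $\Lambda$-neighbourhood of $Gy_i$. The neighbourhoods of radius $\Lambda/2$ are disjoint, so there are $O(N\Lambda^{-m_S})$ indices. Keep those cells based at $y_i$, with $|\zeta|\le2\Lambda$, that are contained in $O_i\setminus\bigcup_{j<i}O_j$.

These cells are disjoint by Lemma 2(ii). Cells of different strata are disjoint as well. Otherwise Lemma 2(ii) would show that each of the two stabilizers contains a conjugate of the other.

A point of $\Omega$ outside the closures of the kept cells has distance $\Lambda+O(L)$ from some $Gy_j$. For each $j$, such points have measure $o(\Lambda^{m_S})$. This proves (iii).

Each cell meets $S$ in a set of measure $(1+o(1))L^{m_S}$, on which $\rho\ge1$ and $v=(1+o(1))v(y_i)$. Hence (ii) follows from (iii) and (2.4). ∎

From now on these cells are fixed.

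## 3 Localization of invariant functions

### 3.1 The flat model

Let $\mathcal D_S$ be the space of $H_S$-invariant functions in $C_0^\infty(Q_S(2D))$. A *source* is a family $U=(U_\alpha)$ of random elements $U_\alpha\in\mathcal D_S$, where $\alpha=(S,i)$, each taking finitely many values.

The radial operators $K_j$ also act on $V_S$. We define $[U]$ like $\|\cdot|A\|$, with $\int_{\mathbb R^d}$ replaced by $\sum_\alpha\nu_\alpha\omega_\alpha\mathbb E\int_{V_S}$. Thus for Besov spaces
$$[U]=\Big(\sum_j\Big(\sum_\alpha\nu_\alpha\omega_\alpha\,\mathbb E\|K_jU_\alpha|L_p(V_S)\|^p\Big)^{q/p}\Big)^{1/q}.$$
For the other three scales, $[U]^p=\sum_\alpha\nu_\alpha\omega_\alpha\mathbb E\|U_\alpha|A(V_S)\|^p$. We write $[U]_i$ when $A=A_i$. In all cases
$$\sum_\alpha\nu_\alpha\omega_\alpha\,\mathbb E\|U_\alpha|B^{s-1}_{p,p}(V_S)\|^p\le C[U]^p,\tag{3.1}$$
with $C$ independent of $L$.

Let $E=(E_S)$ denote a family of finite-dimensional subspaces $E_S\subset\mathcal D_S$, each with a norm $|\cdot|$. By (3.1) and (A1), sources with values in $E$ satisfy
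$$[U]\sim\Big(\sum_\alpha\mathbb E|U_\alpha|^p\Big)^{1/p},\tag{3.2}$$
with constants depending on $L$ and $E$.

A *configuration* $u=(u_{\mathcal C})$ assigns an element of $\mathcal D_S$ to every cell $\mathcal C$ of the stratum $S$. Let $\mathcal F(E)$ be the space of configurations with entries in $E$. The *type* of $u$ is the source $U$ in which $U_\alpha$ is the entry at a uniformly chosen cell with label $\alpha$. We put $[u]=[U]$, which is an $r$-norm on configurations. By Lemma 2, the formula
$$u^\sharp\big(g(y+\zeta+n)\big)=u_{\mathcal C}(n),\qquad g\in G,\ n\in Q_S,$$
with $u^\sharp=0$ outside the cells, defines a smooth invariant function.

**Proposition 1.** *Let $\eta>0$ and $L\ge L_0(\eta)$. For every $E$ and all $t\ge t_0(\eta,L,E)$,*
$$(1+\eta)^{-1}[u]\le(tN)^{-1/p}\|u^\sharp|A\|\le(1+\eta)[u],\qquad u\in\mathcal F(E).$$

**Proof.** *Step 1.* Let $K_j^D$ be the convolution whose kernel is that of $K_j$ multiplied by $\varphi_0(2x/D)$. It acts on a function on $V_S$ through the extension that is constant along $V_S^\perp$. A superscript $D$ marks quasi-norms formed with the $K_j^D$.

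The kernel of $K_j-K_j^D$ is a Schwartz function, and each of its seminorms is $O(2^{-j}/D)$. The same is true of its integral over $V_S^\perp$. By (A3) and (3.1), the quotients $\|f|A\|^D/\|f|A\|$ and $[U]^D/[U]$ are $1+O(D^{-r})$, uniformly in $f$ and $U$. So it suffices to compare the truncated quasi-norms.

*Step 2.* By Lemma 2(ii), for large $t$ the part of $\operatorname{supp}u^\sharp$ in a cell has distance greater than $D$ from the complement of that cell. So the invariant function $|K_j^Du^\sharp|$ vanishes outside the cells, and on $\mathcal C$ it depends only on $u_{\mathcal C}$.

Let $\ell$ be the order of differentiation in Appendix A. In the chart $\Psi_y$, the part of $u^\sharp$ in $\mathcal C$ is a translate of the constant extension of $u_{\mathcal C}$. By Lemma 2(i), omitting the chart changes this function by $o(1)|u_{\mathcal C}|$ in $C^\ell$. Hence (A1) gives
$$\Big|\,|K_j^Du^\sharp(y+\zeta+n)|-|K_j^Du_{\mathcal C}(n)|\,\Big|\le o(1)\,2^{-j}|u_{\mathcal C}|,\qquad n\in Q_S.$$
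Here $o(1)\to0$ as $t\to\infty$, uniformly in $j$, $\mathcal C$ and $u$.

By Lemma 2(iii), integration over $\mathcal C$ is integration over $Q_S$ with a density $(1+O(1/L)+o(1))\,\omega_\alpha t$. There are $\simeq\nu_\alpha N$ cells with label $\alpha$. The proposition follows from the $r$-triangle inequality, since by (3.2) the error terms contribute $o(1)(tN)^{1/p}[u]$. ∎

### 3.2 Rough estimates of entropy numbers

For a smooth invariant function $g$ and $\mathcal Y\subset\mathcal X$ put
$$|g|_{p,\mathcal Y}=\Big(\sum_{x\in\mathcal Y}M(x)\,\|g|C^\ell(B(x,1))\|^p\Big)^{1/p}.$$
The $1$-neighbourhoods of the orbits $Gx$, $x\in\mathcal X$, cover $\mathbb R^d$, and the $1/2$-neighbourhoods are disjoint. So, with the maximal function $g^*$ of Appendix A and by (A1),
$$\|g|A\|\le C\|g^*|L_p\|\sim|g|_{p,\mathcal X}.\tag{3.3}$$

Fix a ball in frequency space. Let $\mathcal B$ be the space of invariant $g\in L_{p_1}$ with spectrum in this ball. Let $e_k(\mathcal Y)$ denote the entropy numbers of the unit ball of $\mathcal B$ with respect to $|\cdot|_{p_2,\mathcal Y}$.

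**Lemma 5.** *Let $\tau,\eta>0$, $\Theta\ge1$ and $t\ge t_0(\tau,\eta,\Theta)$. If $\#\{x\in\mathcal Y:M(x)\le\Theta t\}\le\eta N$, then*
$$e_{\tau N}(\mathcal Y)\le C_\tau\big(\eta^{\theta/a}+\Theta^{-\theta/2}\big)\varepsilon_t .$$
*Moreover, for large $t$,*
$$e_{\tau N}\big(\mathrm{id}:R_GB^{s_1}_{p_1,\infty}\to R_GB^{s_2}_{p_2,r}\big)\le C_\tau\,\varepsilon_t.\tag{3.4}$$

**Proof.** *Step 1.* Write $g=\phi*g$, where $\hat\phi\in C_0^\infty$ equals $1$ on the fixed ball. This gives $|\partial^{\mathbf j}g(x)|\le C^{|\mathbf j|+1}g^*(x)$ for all multi-indices $\mathbf j$. Also $\sum_{x\in\mathcal X}M(x)g^*(x)^{p_1}\le C\|g|L_{p_1}\|^{p_1}$ by (A2).

Expand $g$ in its Taylor series at every $x\in\mathcal Y$. The term with index $\mathbf j$ factors through the diagonal operator $\ell_{p_1}\to\ell_{p_2}$ with entries $M(x)^{-\theta}$. The other factors contribute at most $C^{|\mathbf j|+1}/\mathbf j!$. By (B2) and (B3), for every $\beta>0$,
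$$e_k(\mathcal Y)\le C_\beta\,k^{-\theta-\beta}\sup_{u>0}\ u^{-\theta}\,\#\{x\in\mathcal Y:M(x)\le u\}^{\beta}.$$

Split $\mathcal Y$ at $M=\Theta t$ and use Lemma 3(i). For the part with $M\le\Theta t$ take $\beta=2\theta/a$. The supremum is then at most $C(\eta^{1/a}t)^{-\theta}(\eta N)^\beta$. For the other part take $\beta=\theta/(2a)$. The supremum is then at most $C(\Theta t)^{-\theta}(\Theta^aN)^\beta$. Additivity of entropy numbers gives the first claim.

*Step 2.* Taking $\mathcal Y=\mathcal X$ and $\Theta=1$, we get $e_{\tau N}(\mathcal X)\le C_\tau\varepsilon_t$. Dilations preserve invariance. So after dilation by $2^j$, the operator $\Delta_j=(\Delta_{j-1}+\Delta_j+\Delta_{j+1})\Delta_j$ between the spaces in (3.4) factors through the embedding of $\mathcal B$ into the band-limited subspace of $L_{p_2}$. The other factors contribute $C2^{-j\delta}$. Summing over $j$ by (B3) gives (3.4). ∎

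### 3.3 Almost contractive approximations of the identity

**Proposition 2.** *Let $\eta>0$ and $L\ge L_1(\eta)$. There is a family $E^0$ such that, for all large $t$, there is a linear map $P_t:X_2\to\mathcal F(E^0)^\sharp$ with*
$$\|P_t:X_i\to X_i\|\le1+\eta\quad(i=1,2),\qquad e_{\eta N}(\mathrm{id}-P_t:X_1\to X_2)\le\eta\,\varepsilon_t .$$

**Proof.** Fix $\eta'>0$, small in terms of $\eta$ and $r$. Call a family of operators $X_1\to X_2$ *negligible* if $e_{\eta N/4}\le\eta'\varepsilon_t$ for large $t$.

*Step 1.* (Cut-off in frequency.) Take a radial $\psi\in C_0^\infty(B(0,1/8))$ with $\psi(0)=1$ and nonnegative Fourier transform. Let $T$ be the multiplier with symbol
$$\mathsf m(\xi)=\frac1J\sum_{i=J}^{2J-1}\psi(2^{-i}\xi).$$
It is convolution with a probability density, so it is a contraction on $H^s_p$ and $W^s_p$.

Put $b_j=J^{-1}\#\{i\in[J,2J):i>j\}\in[0,1]$. For $1/4\le|\xi|\le2$, and for $|\xi|\le2$ if $j=0$,
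$$\mathsf m(2^j\xi)-b_j=\frac1J\sum_{J\le i<2J,\ i>j}\big(\psi(2^{j-i}\xi)-1\big).$$
This function and each of its derivatives are $O(1/J)$, uniformly in $j$. Hence $|\Delta_jTf-b_j\Delta_jf|$ is at most $C/J$ times the Peetre maximal function of $\Delta_jf$. By (A2), $\|T\|^r\le1+CJ^{-r}$ on $B^s_{p,q}$ and $F^s_{p,q}$.

Since $b_j=1$ for $j<J$, the norm of $\mathrm{id}-T:B^{s_1}_{p_1,\infty}\to B^{s_1-\delta/2}_{p_1,\infty}$ tends to $0$ as $J\to\infty$. Apply (3.4) with $s_1-\delta/2$ in place of $s_1$. We can then fix $J$ so that $\mathrm{id}-T$ is negligible and $\|T\|\le1+\eta'$ on both spaces. By (A3), $\|Tf|L_p\|\le C_J\|f|A\|$.

*Step 2.* (Cut-off in space.) Mollify the indicator function of $Q_S(4D)$ with a radial kernel supported in a ball of radius $D/2$. This gives $\chi_S\in\mathcal D_S$ with $0\le\chi_S\le1$, supported in $Q_S(3D)$ and equal to $1$ on $Q_S(5D)$. Let $\chi$ be the function obtained by transplanting $\chi_S$ to all cells. For large $t$, its derivatives of orders $1,\dots,\ell$ are $O(1/D)$.

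For $g=Tf$ we have
$$K_j(\chi g)(x)=\chi(x)K_jg(x)+K_j\big((\chi-\chi(x))g\big)(x).$$
By (A1), with the weight exponent increased by one, the last term is $O(2^{-j}D^{-1}g^*(x))$. By (A2), $\|\chi T\|\le1+2\eta'$ on both spaces once $L$ is large.

*Step 3.* (The operator $(1-\chi)T$ is negligible.) Let $\mathcal Y$ consist of the $x\in\mathcal X$ such that $\chi\not\equiv1$ on $B(x,1)$. By (3.3),
$$\|(1-\chi)g|X_2\|\le C|g|_{p_2,\mathcal Y},$$
with $C$ independent of $L$. By Lemma 5 it suffices to show the following. Given $\eta''>0$ and $\Theta$, if $L$ is large and then $t$ is large, at most $\eta''N$ points of $\mathcal Y$ have $M\le\Theta t$.

By Lemma 3 there are $R$ and $c>0$, independent of $L$, such that all but $\eta''N/2$ of these points $x$ have two properties. They satisfy $M(x)\ge ct$, and they lie within distance $R$ of a point $y$ of a dominant stratum $S$ with $\rho(y)\ge\rho_0$. On the $1$-neighbourhood of $Gy$ in $S$ we then have $\rho\ge1$ and $t/C\le v\le Ct$, with $C$ independent of $L$.

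Let $e^L>2C$ and $D\ge R+3$. Since $x\in\mathcal Y$, Lemma 2(ii) shows that this neighbourhood does not meet the part of any cell that corresponds to $Q_S(6D)$. By Lemma 4 and (2.4), the points of $S$ outside these parts with $\rho\ge1$ and $t/C\le v\le Ct$ have measure at most $C'DL^{-1}N+o(N)$. Here $C'$ is independent of $L$. Since $D/L\to0$, the claim follows from (2.5).

*Step 4.* (Finite rank.) Now $L$ is fixed. Write $\chi Tf=u^\sharp$, where $u_{\mathcal C}(n)=\chi_S(n)\,Tf(y+\zeta+n)$. The cells are disjoint and have volume $\sim t$. On a cell the maximal function of $Tf$, formed with $\ell+1$ derivatives, is at least $c\|u_{\mathcal C}|C^{\ell+1}\|$. So (A2) gives
$$t\sum_{\mathcal C}\|u_{\mathcal C}|C^{\ell+1}\|^p\le C\|f|A\|^p.$$
In the other direction, (3.3) gives $\|w^\sharp|A\|^p\le Ct\sum_{\mathcal C}\|w_{\mathcal C}|C^\ell\|^p$ for every configuration $w$. These constants do not depend on $t$.

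For every $\epsilon>0$ there is a finite rank operator $\Pi_S$ with range $E^0_S\subset\mathcal D_S$ such that
$$\|w-\Pi_Sw|C^\ell\|\le\epsilon\|w|C^{\ell+1}\|$$
for all $w\in\mathcal D_S$ supported in $Q_S(3D)$. For instance, take a Fejér mean of high order on a large cube, multiply it by a cut-off function, and average over $H_S$.

Put $P_tf=(\Pi_Su_{\mathcal C})_{\mathcal C}^\sharp$. Then $\|P_t-\chi T\|\le C\epsilon$ on both $X_1$ and $X_2$. For small $\epsilon$ this gives the norm bounds, and by (3.4) it makes $\chi T-P_t$ negligible. Finally,
$$\mathrm{id}-P_t=(\mathrm{id}-T)+(1-\chi)T+(\chi T-P_t)$$
is a sum of three negligible operators. ∎

## 4 Entropy numbers of embeddings of spaces of invariant functions

For jointly distributed sources $U,\widetilde U$ put
$$I(U;\widetilde U)=\sum_\alpha\nu_\alpha I(U_\alpha;\widetilde U_\alpha),$$
where the terms on the right are Shannon mutual informations in bits. We define
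$$\mathfrak D_L=\sup_{[U]_1\le1}\ \inf\big\{[U-\widetilde U]_2:\ I(U;\widetilde U)\le1\big\}.\tag{4.1}$$
By homogeneity, the condition $[U]_1<1$ gives the same supremum. The number $\mathfrak D_L$ depends on $G$ only through $a$ and the slices and coefficients $c_S$ of the dominant strata.

**Lemma 6.** *Fix $L$ and $E$, and let $\mathcal U=\{u\in\mathcal F(E):[u]_1\le1\}$. All balls refer to $[\cdot]_2$.*

*(i) For every $\epsilon>0$ there is $E'\supset E$ such that, for large $t$, the set $\mathcal U$ is covered by $2^{(1+\epsilon)N}$ balls of radius $\mathfrak D_L+\epsilon$ with centres in $\mathcal F(E')$.*

*(ii) Suppose that, for a sequence $t\to\infty$, the set $\mathcal U$ is covered by $2^N$ balls of radius $\lambda$ with centres in $\mathcal F(E)$. Then the infimum in (4.1) is at most $\lambda$ for every source $U$ with values in $E$ and $[U]_1<1$.*

**Proof.** *Step 1.* Let the entries range over fixed finite alphabets. Then the number of joint types of pairs of configurations is polynomial in $N$. Let $(U,\widetilde U)$ be a joint type, and let $\mathcal T,\widetilde{\mathcal T}$ be the sets of configurations of types $U,\widetilde U$. For fixed $u\in\mathcal T$, the proportion of $\tilde u\in\widetilde{\mathcal T}$ such that $(u,\tilde u)$ has this joint type is
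$$2^{-NI(U;\widetilde U)+o(N)},\tag{4.2}$$
uniformly in the type. The same holds with the roles exchanged. This is the standard estimate of multinomial coefficients, applied to each label, cf. [CK, Chapter 2].

On finite alphabets, $I$ and $[\cdot]_1$ are continuous functions of the law. So is $[\cdot]_2$ if $p_2<\infty$. If $p_2=\infty$, it depends only on the support of the law and increases with it, so it is lower semicontinuous. Also, replacing entries by $0$ does not increase either quasi-norm.

*Step 2.* We prove (i), assuming $\mathfrak D_L<\infty$. Let $\epsilon'>0$ be small. Split $u\in\mathcal U$ into its entries of norm greater than $R$ and the remaining ones.

By (3.2) the first part has at most $CR^{-p_1}N$ nonzero entries. For large $R$ there are at most $2^{\epsilon'N}$ possible supports. For each support, (3.2) and (B2) with $\beta=1$ give a covering by $2^{\epsilon'N}$ balls of radius $C(\epsilon')^{-\theta-1}R^{-p_1}$. We choose $R$ so that this radius is at most $\epsilon'$.

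The second part lies in $\mathcal U$. Round its entries to a fixed finite alphabet, with error at most $\epsilon'$ in both quasi-norms. It remains to cover the configurations over this alphabet with $[u]_1\le\varrho:=(1+\epsilon'^r)^{1/r}$.

The laws of sources $U$ over the alphabet with $[U]_1\le\varrho$ form a compact set. For each of them choose $\widetilde U$ with
$$I(U;\widetilde U)\le1,\qquad[U-\widetilde U]_2\le\varrho\,\mathfrak D_L+\epsilon'.$$
Consider a type close to the law of $U$. Split the occurrences of each letter according to the conditional law of $\widetilde U$, rounding within its support. Pair the letters of probability zero under $U$ with themselves. The resulting joint type is close to the law of $(U,\widetilde U)$, and no new nonzero differences occur. So for large $t$ its information is at most $1+\epsilon'$ and its distortion is at most $\varrho\,\mathfrak D_L+2\epsilon'$.

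Draw $\lceil2^{(1+2\epsilon')N}\rceil$ configurations independently and uniformly from the corresponding set $\widetilde{\mathcal T}$. By (4.2), a given $u\in\mathcal T$ has this joint type with none of them with probability at most $\exp(-2^{\epsilon'N/2})$. Since $\#\mathcal T=2^{O(N)}$, some draw covers $\mathcal T$.

By compactness, finitely many pairs $(U,\widetilde U)$ suffice for all types. Let $E'$ be spanned by $E$ and their values. Taking the union over the types proves (i).

*Step 3.* We prove (ii). Choose types over the values of $U$ that converge to its law. For large $t$ their classes $\mathcal T$ lie in $\mathcal U$. The entries of configurations in $\mathcal T$ are bounded, so the relevant centres $\tilde u$ satisfy $[\tilde u]_2\le C$.

If $p_2=\infty$, the entries of these centres are bounded. If $p_2<\infty$, at most $CR^{-p_2}N$ entries of a centre have norm greater than $R$, and we replace them by $0$. This increases $[u-\tilde u]_2^r$ by at most $CR^{-r}$ for $u\in\mathcal T$. After rounding, we may therefore assume that the centres have entries in a fixed finite alphabet and that the radius is $\lambda+\epsilon$.

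By the pigeonhole principle, one centre and one joint type account for a proportion at least $2^{-N-o(N)}$ of $\mathcal T$. By (4.2), this joint type has information at most $1+o(1)$. Its distortion is at most $\lambda+\epsilon$. A limit point of these joint types gives $\widetilde U$ with $I(U;\widetilde U)\le1$ and $[U-\widetilde U]_2\le\lambda+\epsilon$. ∎

We can now prove the main result.

**Theorem 1.** *Let $G\subset O(d)$ be a compact group, let $A_1,A_2$ be spaces from the list in Section 1, and assume (1.3). Let $a=\max_Sm_S/h_S$ and $b=\max\{b_S:m_S=ah_S\}$. Then the limit $\mathfrak D=\lim_{L\to\infty}\mathfrak D_L$ exists, $0<\mathfrak D<\infty$, and*
$$e_k(\mathrm{id}:R_GA_1\to R_GA_2)\simeq\mathfrak D\,\Big(k^{-1-\frac1a}\Big(\frac{\ln k}{a}\Big)^{\frac ba}\Big)^{\frac1{p_1}-\frac1{p_2}},\qquad k\to\infty .$$

**Proof.** *Step 1.* Let $\overline C$ and $\underline C$ be the upper and lower limits of the quotient in (1.2), and put $\sigma=\theta(1+1/a)$. For $k=\lceil\tau N(t)\rceil$, the denominator in (1.2) is $\simeq\tau^{-\sigma}\varepsilon_t$. Hence, for every $\tau>0$,
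$$\limsup_{t\to\infty}\frac{e_{\tau N}(\mathrm{id})}{\varepsilon_t}=\tau^{-\sigma}\overline C,\qquad\liminf_{t\to\infty}\frac{e_{\tau N}(\mathrm{id})}{\varepsilon_t}=\tau^{-\sigma}\underline C.\tag{4.3}$$
By (3.4), $\overline C<\infty$.

Fix a large $L$ and a nonzero $E$. By Proposition 1 and (3.2), the quasi-norm of $X_i$ on $\mathcal F(E)^\sharp$ is equivalent to $t^{1/p_i}$ times that of $\ell_{p_i}^n$, where $n\sim N$. So (B4) gives $\underline C>0$.

For the next two steps let $\eta>0$ be small and $L\ge\max(L_0(\eta),L_1(\eta))$.

*Step 2.* By Propositions 1 and 2, $P_t$ maps the unit ball of $X_1$ into the set of $u^\sharp$ with
$$u\in\mathcal F(E^0),\qquad[u]_1\le(1+\eta)^2(tN)^{-1/p_1}.$$
Apply Lemma 6(i) with $\epsilon=\eta$, and then Proposition 1 for $E'$. This covers the image by $2^{(1+\eta)N}$ balls of $X_2$ of radius $(1+\eta)^3(\mathfrak D_L+\eta)\varepsilon_t$. Adding the covering for $\mathrm{id}-P_t$ and using (4.3), we get
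$$\big((1+3\eta)^{-\sigma}\overline C\big)^r\le(1+\eta)^{3r}(\mathfrak D_L+\eta)^r+(2\eta)^r.$$
Therefore $\overline C\le\liminf_{L\to\infty}\mathfrak D_L$.

*Step 3.* Let $U$ be a source with $[U]_1<1$, and let $E\supset E^0$ contain its values. By (4.3) there is a sequence $t\to\infty$ along which the unit ball of $X_1$ is covered by $2^{(1-2\eta)N}$ balls of $X_2$ of radius $(1+\eta)(1-2\eta)^{-\sigma}\underline C\,\varepsilon_t$.

For $u\in\mathcal U$, the function $f=(1+\eta)^{-1}(tN)^{-1/p_1}u^\sharp$ lies in that unit ball. Write $f=P_tf+(f-P_tf)$. Applying $P_t$ to the centres, we cover the first summands by balls with centres in $\mathcal F(E)^\sharp$. The radius grows by a factor at most $1+\eta$.

The second summands lie in $\mathcal F(E)^\sharp$. By Proposition 2 they are covered by $2^{\eta N}$ balls of radius $2^{1+1/r}\eta\,\varepsilon_t$ with centres in that space. By Proposition 1, $\mathcal U$ is therefore covered by $2^N$ balls with centres in $\mathcal F(E)$ and radius $\lambda(\eta)$, where
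$$\lambda(\eta)^r=(1+\eta)^{2r}\Big(\big((1+\eta)^2(1-2\eta)^{-\sigma}\underline C\big)^r+2(2\eta)^r\Big).$$
This number does not depend on $U$. So Lemma 6(ii) gives $\mathfrak D_L\le\lambda(\eta)$, and hence $\limsup_{L\to\infty}\mathfrak D_L\le\underline C$.

Together with Step 2 this shows $\underline C=\overline C=\lim_L\mathfrak D_L$. ∎

**Remark 1.** 1) The conditions (1.3) are those under which the embedding is compact, cf. [Sk].

2) The proof works equally well with $\lambda N(t)$ in place of $N(t)$, which replaces each $c_S$ by $c_S/\lambda$. By (4.3), this multiplies $\lim_L\mathfrak D_L$ by $\lambda^{-\theta/a}$. In particular, if only one stratum is dominant, then
$$\mathfrak D=\kappa\,c_S^{\theta/a},\tag{4.4}$$
where $\kappa$ is the limit of (4.1) computed with $c_S=1$. It depends only on the slice, on $a$ and on the quasi-norms.

3) The formula for $\mathfrak D$ is variational, and we do not evaluate it in closed form. The spaces $F^s_{\infty,q}$ are not covered.

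## 5 Block-radial functions

**Corollary 1.** *Let $G=SO(\gamma_1)\times\dots\times SO(\gamma_m)$ with $2\le\gamma_1\le\dots\le\gamma_m$, and let $n$ be the number of blocks of dimension $\gamma_1$. Let $0<p_1<p_2\le\infty$ and $\delta>0$. Then*
$$e_k(\mathrm{id}:R_GA_1\to R_GA_2)\simeq\kappa\left(\frac{1}{|\mathbb S^{\gamma_1-1}|^{n}\,k^{\gamma_1}}\left(\frac{(\ln k)^{n-1}}{(n-1)!}\right)^{\gamma_1-1}\right)^{\frac1{p_1}-\frac1{p_2}}.$$
*Here $\kappa\in(0,\infty)$ is the constant of (4.4) for $a=1/(\gamma_1-1)$ and the slice $\mathbb R^n\oplus(\mathbb R^{\gamma_{n+1}}\times\dots\times\mathbb R^{\gamma_m})$, acted on by $\prod_{i>n}SO(\gamma_i)$.*

**Proof.** Let $r_1,\dots,r_m$ be the block radii. A stratum is given by the nonempty set $\mathcal I$ of indices with $r_i>0$. On it, $\mu_S$ is Lebesgue measure in these radii, and
$$m_S=\#\mathcal I,\qquad h_S=\sum_{i\in\mathcal I}(\gamma_i-1),\qquad\rho=\min_{i\in\mathcal I}r_i,\qquad v=\prod_{i\in\mathcal I}|\mathbb S^{\gamma_i-1}|\,r_i^{\gamma_i-1}.$$
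Thus $a=1/(\gamma_1-1)$, and $m_S=ah_S$ exactly when $\mathcal I\subset\{1,\dots,n\}$.

The volume of $\{r\in[1,\infty)^l:\prod r_i\le x\}$ is $\simeq x(\ln x)^{l-1}/(l-1)!$. So these strata have $b_S=\#\mathcal I-1$, and only $\mathcal I=\{1,\dots,n\}$ is dominant. For it,
$$b=n-1,\qquad c_S=\frac{a^{n-1}}{(n-1)!}\,|\mathbb S^{\gamma_1-1}|^{-na}.$$
Now apply Theorem 1 and (4.4). ∎

**Remark 2.** The theorem detects symmetries that the order (1.1) cannot see. Enlarge $G$ by the permutations of the $n$ smallest blocks. The dominant stratum now consists of the points with $r_1,\dots,r_n$ positive and distinct, and with the other radii zero. Its slice is unchanged, $v$ is multiplied by $n!$, and $\mu_S$ is divided by $n!$. Bounded neighbourhoods of the walls $r_i=r_j$ contribute $o(N)$, so $c_S$ is divided by $(n!)^{1+a}$. By (4.4), the quotient of the new and the old entropy numbers tends to $(n!)^{-\gamma_1\theta}$.

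## Appendix A. Estimates in function spaces

Fix $\lambda>d/p_1$ and an even integer $\ell\ge\max(|s_1|,|s_2|)+1$. For smooth $g$ put
$$g^*(x)=\sup_{z\in\mathbb R^d}\,(1+|z|)^{-\lambda}\max_{k\le\ell}|\nabla^kg(x+z)|.$$

**(A1)** For every choice of $\lambda$, we have $|K_jg(x)|\le C2^{-j}g^*(x)$. Indeed, for $j\ge1$ the operator $2^{js}\Delta_j$ is $2^{j(s-\ell)}(-\Delta)^{\ell/2}$ followed by convolution with an $L_1$-normalized dilate of a fixed Schwartz function. The operator $(1-\Delta)^{s/2}$ is $(1-\Delta)^{\ell/2}$ followed by convolution with an integrable, exponentially decaying kernel. The other cases are obvious. Multiplying $g$ by a cut-off, we also get $|K_j^Dg(x)|\le C2^{-j}\|g|C^\ell(B(x,D))\|$.

**(A2)** If $g$ has spectrum in a fixed ball, then $\|g^*|L_p\|\le C\|g|L_p\|$, for every $\ell$. Moreover, replacing $\Delta_jf$ by the Peetre maximal function $\sup_z(1+2^j|z|)^{-\lambda'}|\Delta_jf(\cdot+z)|$, with $\lambda'$ large, gives equivalent quasi-norms in $B^s_{p,q}$ and $F^s_{p,q}$. See [Tr, 1.4.1 and 2.3.6].

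**(A3)** For a Schwartz function $\phi$, we have $\|\phi*f|L_p\|\le C(\phi)\|f|B^{s-1}_{p,p}\|$, where $C(\phi)$ is a continuous seminorm. This follows from the Fourier multiplier theorem and the lifting property [Tr, 2.3.7 and 2.3.8].

## Appendix B. Volumes and diagonal operators

**(B1)** Let $(\Omega_t)_{t>0}$ be a semialgebraic family of sets of dimension at most $k$ and of finite $k$-dimensional volume. By Comte, Lion and Rolin [CLR], $\mathcal H^k(\Omega_t)$ is a polynomial in globally subanalytic functions of $t$ and their logarithms. These functions have convergent Puiseux expansions at infinity. So the volume either vanishes for large $t$ or is $\simeq c\,t^{a'}(\ln t)^{b'}$, with $c>0$, $a'\in\mathbb Q$ and $b'\in\mathbb N_0$.

**(B2)** If $w_1\ge w_2\ge\dots\ge0$ and $\beta>0$, then
$$e_k\big(\operatorname{diag}(w_n):\ell_{p_1}\to\ell_{p_2}\big)\le C_\beta\,k^{-\theta-\beta}\sup_nn^\beta w_n.$$
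This follows by factorization from the case $w_n=n^{-\beta}$ of Kühn's theorem, cf. [Kü] and [DS1, Theorem 1].

**(B3)** Let $(z_k)$ be positive and equivalent to an increasing sequence, with $z_{2k}\sim z_k$. On operators into $r$-normed spaces, $\sup_kz_ke_k(T)$ is a quasi-norm. By the Aoki–Rolewicz theorem it is equivalent to an $r'$-norm for some $r'>0$. Hence, for series convergent in operator norm, it satisfies the $r'$-triangle inequality up to a constant.

**(B4)** Comparison of volumes gives $e_k(\mathrm{id}:\ell_{p_1}^n\to\ell_{p_2}^n)\ge c\,2^{-k/n}n^{-\theta}$, cf. [Sc] and [ET, 3.2.2].
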